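\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\II}{\mathbb I}
\newcommand{\F}{\mathscr F}
\newcommand{\G}{\mathscr G}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\pp}{\partial}
\newcommand{\nn}{\nabla}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Var}{\operatorname{Var}}

\title{\bf Transportation-Cost Inequalities on Path Space\\ Without Convexity of the Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a non-explosive reflecting diffusion generated by $\Delta+Z$ on a complete Riemannian manifold. For arbitrary continuous functions $K$ and $\sigma$, the bounds $\Ric-\nn Z\ge -K$ and $\II\ge-\sigma$ are shown to be equivalent to a Talagrand inequality on path space, and to a pathwise contraction property. No sign, boundedness or integrability condition is imposed. For the uniform distance we prove an exact duality, free of curvature assumptions, between Talagrand inequalities and Wasserstein--Lipschitz bounds for path laws. When the curvature is bounded below and the boundary has a uniform collar, this gives Talagrand inequalities with explicit constants that are equivalent to $\II\ge-\sigma$. Without a collar, no constant depending only on $K$, $\sigma$, the dimension and the time horizon exists.
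\end{abstract}

\section{Introduction}

Talagrand's inequality \cite{T} bounds the quadratic cost of transport to a Gaussian measure by the relative entropy. For laws of diffusions with the uniform distance it was obtained in \cite{WZ} on $\R^d$ and in \cite{FWW} on manifolds. F.-Y. Wang \cite{W} proved that, for reflecting diffusions, it characterizes a constant lower curvature bound together with convexity of the boundary. We extend this characterization to all continuous lower bounds on the curvature and on the second fundamental form.

Let $M$ be a complete connected $d$-dimensional Riemannian manifold with distance $\rho$ and smooth, possibly empty, boundary. Write $N$ for the inward unit normal and $\II(U,V)=-\langle\nn_UN,V\rangle$. Let $L=\Delta+Z$ with $Z$ of class $C^1$, and put $\Ric_Z=\Ric-\nn Z$. As in \cite{W}, the reflecting $L$-diffusion $X_t$ is assumed throughout to be non-explosive. Its semigroup is $P_t$. Its boundary local time $l_t$ is normalized so that $f(X_t)-\int_0^tLf(X_s)\dd s-\int_0^tNf(X_s)\dd l_s$ is a local martingale.

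We realize $X$ as the coordinate process on $M^T=C([0,T];M)$, with augmented filtration $\F_t$ and distance $\rho_\infty(\gamma,\eta)=\max_t\rho(\gamma_t,\eta_t)$. Its law with initial distribution $\mu$ is $\Pi_\mu=\Pi^T_\mu$, and $\E_x$ refers to $\Pi_x=\Pi_{\delta_x}$. The $L^p$-Wasserstein distances on $M$ and $M^T$ are $W_{p,\rho}$ and $W_{p,\rho_\infty}$. A \emph{density} is a function $F\ge0$ with $\Pi_\mu(F)=1$, and we set $\mu_F(\dd x)=\Pi_x(F)\mu(\dd x)$.

By \cite[Theorem 1.1]{W}, for a constant $K$ the conditions $\Ric_Z\ge-K$ and $\II\ge0$ hold if and only if
\begin{equation}\label{wang}
W_{2,\rho_\infty}(F\Pi_\mu,\Pi_{\mu_F})^2\le \frac2K(\e^{2KT}-1)\,\Pi_\mu(F\log F)
\end{equation}
for all $T,\mu$ and all densities $F$. To go beyond convex boundaries, we let the cost depend on the local time. Given $K\in C(M)$ and $\sigma\in C(\pp M)$, put
$$A_t=\int_0^tK(X_u)\dd u+\int_0^t\sigma(X_u)\dd l_u,\qquad w_s(t)=1_{\{t\ge s\}}\e^{A_t-A_s}.$$
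We fix a Borel version of $A$ on $M^T$ which is continuous in $t$ and valid under every $\Pi_x$.

Adjoin to $M^T$ a point $\infty$ whose neighbourhoods are the complements of bounded sets. A \emph{realization} of a family $(\nu_s)_{s\in I}$ of probability measures on $M^T$, with $I$ a compact interval, is a random continuous curve $(Y^s)_{s\in I}$ in $M^T\cup\{\infty\}$ such that each $Y^s$ has law $\nu_s$. It has \emph{speed at most} $v(s,t)$ if almost surely
\begin{equation}\label{speed}
\rho(Y^a_t,Y^b_t)\le\int_a^bv(s,t)\dd s,\qquad t\in[0,T],
\end{equation}
for every interval $[a,b]$ on which the curve avoids $\infty$. If $\int_I\sup_tv(s,t)\dd s<\infty$ a.s., then $\infty$ is never reached and \eqref{speed} holds for all $a<b$.

For a density $F$ let $F_s=\Pi_\mu(F|\F_s)$. The measures $(F_s\Pi_\mu)_{s\in[0,T]}$ join $\Pi_{\mu_F}$ to $F\Pi_\mu$. Define the transportation cost
$$\mathscr T_{K,\sigma}(F)=\inf\ \E\int_0^T\xi_s^2\,\dd s,$$
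where the infimum runs over realizations $Y$ of this family and measurable processes $\xi\ge0$ such that $Y$ has speed at most $\xi_s\,w_s(t)(Y^s)$.

\begin{thm}\label{T1}
For any $K\in C(M)$ and $\sigma\in C(\pp M)$, the following are equivalent.
\begin{enumerate}
\item[$(1)$] $\Ric_Z\ge-K$ on $M$ and $\II\ge-\sigma$ on $\pp M$.
\item[$(2)$] For all $T>0$, all initial distributions $\mu$ and all densities $F$,
$$\mathscr T_{K,\sigma}(F)\le4\,\Pi_\mu(F\log F).$$
\item[$(3)$] For all $T>0$ and every Lipschitz curve $c:I\to M$, the family $(\Pi_{c(s)})_{s\in I}$ has a realization with speed at most $|\dot c(s)|\exp[A_t(Y^s)]$.
\end{enumerate}
\end{thm}

If $K$ is constant and $\sigma=0$, then \eqref{speed} and the Cauchy--Schwarz inequality bound the left side of \eqref{wang} by $\frac{\e^{2KT}-1}{2K}\mathscr T_{K,0}(F)$. So (2) contains \eqref{wang}, with the same constant. In general, (3) and Minkowski's inequality give
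\begin{equation}\label{contr}
W_{p,\rho_\infty}(\Pi_x,\Pi_y)\le\rho(x,y)\,\sup_{z\in M}\Big(\E_z\max_{t\le T}\e^{pA_t}\Big)^{1/p},\qquad p\ge1.
\end{equation}

The second result concerns the uniform distance itself and involves no curvature. Let
$$\lambda(T)=\sup_{x\ne y}\frac{W_{2,\rho_\infty}(\Pi^T_x,\Pi^T_y)}{\rho(x,y)}\in[1,\infty].$$
For $0<S\le T$, let $C(S,T)\in[0,\infty]$ be the best constant in
$$W_{2,\rho_\infty}(F\Pi^T_\mu,\Pi^T_{\mu_F})^2\le C(S,T)\,\Pi^T_\mu(F\log F),$$
taken over all $\mu$ and all $\F_S$-measurable densities $F$. Thus $C(T,T)$ is the best constant in \eqref{wang}. We say that a probability measure $\nu$ on $M$ or $M^T$ satisfies $T_2(C)$ if $W_2(f\nu,\nu)^2\le C\nu(f\log f)$ for all probability densities $f$.

\begin{thm}\label{T2}
For all $0<S\le T$,
$$C(S,T)\le4\int_{T-S}^T\lambda(t)^2\dd t,\qquad\text{and}\qquad\lim_{S\downarrow0}\frac{C(S,T)}{4S}=\lambda(T)^2 .$$
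If $\mu$ satisfies $T_2(C)$, then $\Pi_\mu^T$ satisfies $T_2\big(C\lambda(T)^2+C(T,T)\big)$.
\end{thm}

To obtain explicit constants we use the following condition, with a constant $m\ge0$.
\begin{itemize}
\item[(H)] There is $\psi\in C^2(M)$ with $\psi\ge0$, $|\nn\psi|\le1$ and $L\psi\ge-m$ on $M$, and with $\psi=0$ and $N\psi=1$ on $\pp M$.
\end{itemize}
It holds on every compact manifold, and more generally under the collar condition of Lemma \ref{collar}. For Brownian motion outside a smooth convex body in $\R^d$ it holds with $m=0$.

\begin{thm}\label{T3}
Assume {\rm(H)} and $\Ric_Z\ge-K$ for a constant $K$. For a constant $\sigma\ge0$ put
$$\Lambda_p(t)=\exp\Big[2\sigma\sqrt{t/\pi}+(K^++\sigma m+p\sigma^2)t\Big].$$
Then the following are equivalent.
\begin{enumerate}
\item[$(1)$] $\II\ge-\sigma$.
\item[$(2)$] $W_{p,\rho_\infty}(\Pi^T_\mu,\Pi^T_\nu)\le\Lambda_p(T)W_{p,\rho}(\mu,\nu)$ for all $T>0$, $p\ge1$ and $\mu,\nu$.
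\item[$(3)$] $C(S,T)\le4\int_{T-S}^T\Lambda_2(t)^2\dd t$ for all $0<S\le T$.
\item[$(4)$] For all $T>0$ and $C\ge0$, every $\mu$ satisfying $T_2(C)$ and every density $F$,
$$W_{2,\rho_\infty}(F\Pi^T_\mu,\Pi^T_\mu)^2\le\Big(C\Lambda_2(T)^2+4\int_0^T\Lambda_2(t)^2\dd t\Big)\Pi^T_\mu(F\log F).$$
\end{enumerate}
\end{thm}

The proof shows that, when $\sigma=-\inf\II>0$, the coefficient $2\sigma/\sqrt\pi$ cannot be lowered in any of (2)--(4). We also prove that $C(T,T)$ stays bounded as $T\to\infty$ if the curvature is positive and the non-convexity is small (Corollary \ref{long}), and that no bound on $C(T,T)$ in terms of $K,\sigma,d,T$ alone exists (Proposition \ref{thin}). One question is left open: for the single constant $C(T,T)$, we show that the excess over $4T$ has exact order $\sigma T^{3/2}$, but we determine its coefficient only up to a factor $2$.

Let us compare with earlier work. For non-convex boundaries, Talagrand inequalities on path space were proved in \cite[Section 5]{W} and improved by Cheng, Thalmaier and Thompson \cite{CTT}. Both papers assume that a bounded conformal factor makes the boundary convex. They give no converse, and their constants are unbounded in $T$ when that factor is non-constant. The hypothesis of \cite{CTT} makes \eqref{contr} finite: for their factor $\phi\in C_b^2(M)$, $\phi\ge1$, one may take $\sigma=N\log\phi$ and $K=L\log\phi-|\nn\log\phi|^2-K_\phi$, and then $\e^{A_t}$ is $\e^{-K_\phi t}\phi(X_t)/\phi(X_0)$ times an exponential martingale with bounded integrand.

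Sturm \cite{St} characterized $\II\ge-\sigma$, for $Z=0$ and compact boundary, by a Wasserstein estimate for $P_t$ with rate $\exp[2\sigma\sqrt{t/\pi}+O(t)]$. Theorem \ref{T3}(2) is its counterpart for whole paths. It does not follow by iterating his estimate, since the product of these rates over a fine partition diverges. Characterizations of $\II$ by gradient and Poincar\'e inequalities can be found in \cite{W09,Wb,WW}. Without boundary, Theorem \ref{T1}(3) corresponds to the horizontal diffusion of Arnaudon, Coulibaly and Thalmaier \cite{ACT}, and variable Ricci bounds were characterized by two-point couplings in \cite{BHS,BG}.

Our proofs use neither parallel coupling nor a conformal change. We derive a continuity equation on path space from the gradient estimate of Hsu and Wang, and solve it by the superposition principle of Ambrosio and Trevisan \cite{AT}. The passage from gradients to transport is in the spirit of Kuwada \cite{Ku}. The interpolation $F_s\Pi_\mu$ is a continuous-time form of Marton's argument \cite{Ma,DGW}. Cut-offs on path space appear in \cite{WW}, and curves through infinity in \cite{ACF}.

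Section 2 contains local time estimates and short-time formulae, and Section 3 constructs the couplings. Theorems \ref{T1} and \ref{T2} are proved in Sections 4 and 5. Section 6 treats the explicit inequalities.

\section{Local time and short-time formulae}

Let $\rho_\pp$ be the distance to $\pp M$.

\begin{lem}\label{collar}
Let $r_0>0$ be smaller than the injectivity radius of $\pp M$. Suppose that $\Ric\ge-(d-1)k^2$ and $\langle Z,\nn\rho_\pp\rangle\ge-z$ on $\{\rho_\pp\le r_0\}$, with $k,z\ge0$. Then {\rm(H)} holds with $m=(d+1)/r_0+(d-1)k+z$.
\end{lem}

\begin{proof}
Along a normal geodesic, $u=\Delta\rho_\pp$ is finite on $[0,r_0]$. If $d\ge2$ it satisfies $u'\le(d-1)k^2-u^2/(d-1)$, and if $d=1$ it vanishes. Comparison with the solution that tends to $-\infty$ at $r_0$ gives $u\ge-(d-1)\{k+(r_0-\rho_\pp)^{-1}\}$. Take $\psi=\int_0^{\rho_\pp}\{(1-s/r_0)^+\}^2\dd s$. On $\{\rho_\pp<r_0\}$,
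$$L\psi=(1-\rho_\pp/r_0)^2L\rho_\pp-\frac2{r_0}(1-\rho_\pp/r_0)\ge-m,$$
and $\psi$ is constant elsewhere.
\end{proof}

\begin{lem}\label{loc}
Under {\rm(H)}, for every starting point there is a standard Brownian motion $b$, possibly on an enlarged space, with $l_t\le\sqrt2\max_{s\le t}b_s+mt$ for all $t$. Consequently,
\begin{equation}\label{exp}
\E_x\e^{al_t}\le\exp\big[2a\sqrt{t/\pi}+(am+a^2)t\big],\qquad a\ge0.
\end{equation}
\end{lem}

\begin{proof}
By It\^o's formula, $\psi(X_t)=\psi(x)-n_t+\int_0^tL\psi(X_s)\dd s+l_t$, where $n$ is a martingale with $\dd\langle n\rangle_t=2|\nn\psi|^2(X_t)\dd t$. Skorokhod's lemma gives
\begin{equation}\label{sk}
l_t=\max_{u\le t}\Big(n_u-\psi(x)-\int_0^uL\psi(X_s)\dd s\Big)^+ .
\end{equation}
Write $n_t=\sqrt2\,b_{\langle n\rangle_t/2}$ and use $\langle n\rangle_t\le2t$ to get the first claim. For \eqref{exp}, recall that $\max_{s\le t}b_s$ has the law of $\sqrt t\,|b_1|$, and that $\E\e^{\theta|b_1|}\le\exp[\theta\sqrt{2/\pi}+\theta^2/2]$ by Gaussian concentration.
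\end{proof}

The next expansions are variants of those in \cite{W09} and \cite[Section 2]{W}.

\begin{lem}\label{short}
Let $M$ be compact, $K,\sigma$ continuous, and $f\in C^\infty(M)$ with $Nf=0$. Put
$$J(s,T,x)=\E_x\big[\e^{2(A_T-A_s)}|\nn f|^2(X_T)\big],\qquad V(T,x)=P_Tf^2(x)-(P_Tf(x))^2.$$
As $T\to0$, uniformly in $s\in[0,T]$ and $x\in\pp M$,
\begin{equation}\label{bd}
\begin{split}
J&=|\nn f|^2+\tfrac4{\sqrt\pi}\big\{\sqrt T\,\II(\nn f,\nn f)+(\sqrt T-\sqrt s)\sigma|\nn f|^2\big\}+o(\sqrt T),\\
V&=2T|\nn f|^2+\tfrac{16}{3\sqrt\pi}T^{3/2}\,\II(\nn f,\nn f)+o(T^{3/2}).
\end{split}
\end{equation}
Uniformly in $s$ and locally uniformly in $x\in M\setminus\pp M$,
\begin{equation}\label{int}
\begin{split}
J&=|\nn f|^2+TL|\nn f|^2+2(T-s)K|\nn f|^2+o(T),\\
V&=2T|\nn f|^2+T^2\big\{L|\nn f|^2+2\langle\nn f,\nn Lf\rangle\big\}+o(T^2).
\end{split}
\end{equation}
\end{lem}

\begin{proof}
By Lemmas \ref{collar} and \ref{loc} and It\^o's formula, $l_T$ and $\max_{t\le T}\rho(x,X_t)$ are $O(\sqrt T)$ in every $L^p$, uniformly in $x$. In particular, a ball of fixed radius about $x$ is left before time $T$ with probability $O(T^j)$ for every $j$.

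For the function $\psi$ of Lemma \ref{collar}, $L\psi$ is bounded and $1-|\nn\psi|=O(\rho_\pp)$. So for $x\in\pp M$, the process inside the maximum in \eqref{sk} differs from $\sqrt2$ times a Brownian motion by $O(T)$, in $L^2$ for the supremum norm on $[0,T]$. Hence $\E_xl_T=2\sqrt{T/\pi}+O(T)$ uniformly on $\pp M$.

Differentiating $Nf=0$ along $\nn f$ gives $N|\nn f|^2=2\II(\nn f,\nn f)$. The formulae for $J$ now follow from It\^o's formula for $|\nn f|^2$ and a first order expansion of the exponential, whose remainder is controlled by Lemma \ref{loc}.

Next, $f(X_T)-f(x)=n^f_T+\int_0^TLf(X_s)\dd s$ for a martingale $n^f$. Since $Lf\in C^1$,
$$V=2\int_0^TP_s|\nn f|^2(x)\dd s+2\int_0^T\E_x\big[n^f_s\{Lf(X_s)-Lf(x)\}\big]\dd s+O(T^3).$$
The last expectation is always $O(s)$, and it equals $2s\langle\nn f,\nn Lf\rangle(x)+o(s)$ in the interior. As $P_s|\nn f|^2(x)=J(s,s,x)$, the formulae for $V$ follow.
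\end{proof}

\noindent\textbf{Compact models.} Fix a smooth proper function $h\ge0$ on $M$ with $|\nn h|\le1$, and put $\bar h(\gamma)=\max_th(\gamma_t)$. Given $R>0$, let $U=\{h<R+1\}$, and choose a regular value $R'>R+2$ of both $h$ and $h|_{\pp M}$. Then
$$M'=\{(x,u)\in M\times\R:\ h(x)+u^2=R'\}$$
is a compact manifold with smooth boundary. Its sheet $\{u>0\}$ contains a copy of a neighbourhood of $\bar U$. Extend the metric, $Z$, $K$, $\sigma$ and $h$ from a neighbourhood of $\bar U$ to $M'$, keeping $h\ge R+1$ outside $U$. If Theorem \ref{T1}(1) holds on $M$, we increase $K$ and $\sigma$ outside $\bar U$ so that it holds on $M'$.

Up to the exit time from $U$, the diffusions on $M$ and $M'$ have the same law, jointly with their local times. In particular, \eqref{exp} on $M'$ yields
\begin{equation}\label{locint}
\sup_{x\in M}\E_x\Big[1_{\{\bar h\le R\}}\max_{t\le T}\e^{p|A_t|}\Big]<\infty,\qquad p,R,T>0.
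\end{equation}
Also, for $f\in C_c^\infty(M)$ with $Nf=0$, the expansions of $V$ and $P_T|\nn f|^2$ hold locally uniformly on non-compact $M$.

\section{From differential inequalities to couplings}

The filtration $\F_t$ is generated by $X_0$ and the Brownian motion obtained by anti-development. So all its martingales are continuous and have absolutely continuous brackets. For a density $F$, and for a bounded $G$ with $G_s=\Pi_\mu(G|\F_s)$, define predictable processes
\begin{equation}\label{xi}
\xi_s=\frac{1_{\{F_s>0\}}}{F_s}\Big(2\frac{\dd\langle F\rangle_s}{\dd s}\Big)^{1/2},\qquad
\eta^G_s=\Big(\frac12\frac{\dd\langle G\rangle_s}{\dd s}\Big)^{1/2}.
\end{equation}
The first inequality below is the usual entropy bound for the Girsanov drift, as used in \cite{DGW,WZ,W}.

\begin{lem}\label{mart}
Let $\Pi_\mu(F\log F)<\infty$ and $\nu_s=F_s\Pi_\mu$. Then
$$\int_0^T\nu_s(\xi_s^2)\dd s\le4\,\Pi_\mu(F\log F),\qquad|\nu_b(G)-\nu_a(G)|\le\int_a^b\nu_s(\xi_s\eta_s^G)\dd s.$$
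\end{lem}

\begin{proof}
Let $\varphi_\varepsilon(u)=(u+\varepsilon)\log(u+\varepsilon)$. It\^o's formula, localization and Jensen's inequality give
$$\frac12\,\Pi_\mu\Big(\int_0^T\frac{\dd\langle F\rangle_s}{F_s+\varepsilon}\Big)\le\Pi_\mu(\varphi_\varepsilon(F))-\varphi_\varepsilon(1).$$
Letting $\varepsilon\to0$ proves the first claim. For the second, note that $\nu_s(G)=\Pi_\mu(F_sG_s)$. Since $F_s$ is absorbed at $0$, the Kunita--Watanabe inequality gives $|\dd\langle F,G\rangle_s|\le F_s\xi_s\eta_s^G\dd s$. If the asserted upper bound is finite, the increments of the local martingale $F_sG_s-\langle F,G\rangle_s$ from time $a$ are of class (D) on $[a,b]$. They therefore have mean zero.
\end{proof}

Suppose that $G(\gamma)=g(\gamma_{t_1},\dots,\gamma_{t_k})$, with $g$ bounded and continuous. For $s\in(t_{i-1},t_i)$ we have $G_s=u_s(X_s)$, where
$$u_s(x)=\int g(X_{t_1},\dots,X_{t_{i-1}},\gamma_{t_i-s},\dots,\gamma_{t_k-s})\,\Pi^{T-s}_x(\dd\gamma).$$
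This function solves the backward heat equation in the interior, and $X$ spends zero Lebesgue time on $\pp M$. By It\^o's formula,
\begin{equation}\label{eta}
\eta_s^G=|\nn u_s|(X_s),\qquad\dd s\otimes\Pi_\mu\text{-a.e.}
\end{equation}

We shall use the superposition principle in the form \cite[Theorem 7.1]{AT}. Let $(\tilde\nu_s)_{s\in I}$ be a weakly continuous family of probability measures on $\R^\N$. Let $\beta_j(s,x)$, $j\in\N$, be Borel functions, each integrable for $\dd s\,\tilde\nu_s(\dd x)$. Suppose that $\frac{\dd}{\dd s}\tilde\nu_s(\varphi)=\sum_j\tilde\nu_s(\beta_j\pp_j\varphi)$ in distributions, for all smooth cylindrical $\varphi$ that are bounded with bounded derivatives. Then there is a process $\omega$ in $\R^\N$ with absolutely continuous coordinates and marginals $\tilde\nu_s$, such that a.s.\ $\dot\omega_j(s)=\beta_j(s,\omega(s))$ for a.e.\ $s$ and all $j$.

\begin{lem}\label{super}
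Let $(\nu_s)_{s\in I}$ be a Borel family of probability measures on $M^T$, and let $\mathbf m=\dd s\,\nu_s(\dd\gamma)$. Let $E=(E_j):M^T\to\R^\N$ be injective, with bounded continuous components. Suppose that
\begin{equation}\label{q}
|\nu_b(\varphi\circ E)-\nu_a(\varphi\circ E)|\le\int_a^bq_s(\varphi)\dd s
\end{equation}
for all smooth cylindrical $\varphi$ and all $a<b$, where either
\begin{enumerate}
\item[\rm(i)] $q_s(\varphi)=\sum_j\nu_s\big(v_j(s,\cdot)|\pp_j\varphi\circ E|\big)$ with $0\le v_j\in L^1(\mathbf m)$, or
\item[\rm(ii)] $q_s(\varphi)=\alpha(s)\big\|\sum_j|\pp_j\varphi\circ E|\big\|_{L^2(\nu_s)}$ with $0\le\alpha\in L^1(I)$.
\end{enumerate}
Then there are Borel functions $\beta_j$ on $I\times M^T$ and a process $\omega$ with absolutely continuous coordinates, such that $\omega(s)$ has law $\nu_s\circ E^{-1}$ and $\dot\omega_j(s)=\beta_j(s,E^{-1}\omega(s))$ a.e. In case {\rm(i)}, $|\beta_j|\le v_j$. In case {\rm(ii)}, $\|\sup_j|\beta_j(s,\cdot)|\|_{L^2(\nu_s)}\le\alpha(s)$ for a.e.\ $s$.
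\end{lem}

\begin{proof}
Let $\mathscr B\subset L^1(\mathbf m)^\N$ be the set of sequences satisfying the stated bounds. It is convex, it is closed by Fatou's lemma, and its coordinate projections are uniformly integrable. Hence it is compact for the product of the weak topologies.

Let $\varphi(s,x)$ be smooth, cylindrical in $x$, and compactly supported in the interior of $I$ with respect to $s$. By \eqref{q}, $s\mapsto\nu_s\circ E^{-1}$ is weakly continuous. Apply \eqref{q} to $\varphi(s_i,\cdot)$ on each interval $[s_i,s_{i+1}]$ of a partition, sum by parts, and let the mesh tend to zero. This gives
$$\ell(\varphi):=-\int\pp_s\varphi(s,E)\dd\mathbf m\le\int_Iq_s(\varphi(s,\cdot))\dd s=\sup_{\beta\in\mathscr B}\ell_\beta(\varphi),$$
where $\ell_\beta(\varphi)=\sum_j\int\beta_j\,\pp_j\varphi(s,E)\dd\mathbf m$.

The functionals $\ell_\beta$ form a convex set which is compact for pointwise convergence. If $\ell$ were outside this set, the Hahn--Banach theorem would provide a $\varphi$ violating the last display. So $\ell=\ell_\beta$ for some $\beta\in\mathscr B$, and this is the continuity equation. Since $E$ has a Borel image and a Borel inverse, the superposition principle applies.
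\end{proof}

By smoothing truncated distance functions, choose $f_j\in C_c^\infty(M)$ with
$$|\nn f_j|\le1,\qquad\rho(x,y)=\sup_j|f_j(x)-f_j(y)|.$$
Let $\G_0$ be the class of functions $G=g(\gamma_{t_1},\dots,\gamma_{t_k})$, where $0<t_1<\dots<t_k\le T$ and $g$ is smooth and bounded together with its first two derivatives. Put $|\nn G|=\sum_i|\nn_ig|$.

\begin{cor}\label{L2}
Let $I=[a_0,b_0]$ and $\alpha\ge0$. Suppose that
$$|\nu_b(G)-\nu_a(G)|\le\int_a^b\alpha(s)\,\nu_s(|\nn G|^2)^{1/2}\dd s,\qquad G\in\G_0,\ a<b.$$
Then $W_{2,\rho_\infty}(\nu_{a_0},\nu_{b_0})\le\int_I\alpha(s)\dd s$.
\end{cor}

\begin{proof}
We may assume $\alpha\in L^1(I)$. Apply Lemma \ref{super}(ii) with the coordinates $f_j(\gamma_t)$, $t\in\mathbb Q\cap(0,T]$. The uniform distance between $E^{-1}\omega(a_0)$ and $E^{-1}\omega(b_0)$ equals $\sup_j|\omega_j(b_0)-\omega_j(a_0)|$, which is at most $\int_I\sup_j|\dot\omega_j|\dd s$. Minkowski's inequality finishes the proof.
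\end{proof}

To dispense with global integrability we need localized test functions. Let $\G$ be the class of functions
$$G(\gamma)=g(\bar h(\gamma),\gamma_{t_1},\dots,\gamma_{t_k}),\qquad0<t_1<\dots<t_k\le T,$$
where $g\in C^\infty(\R\times M^k)$ vanishes when its first variable exceeds some $R$. Set $G(\infty)=0$. For such a representation and a function $w\ge0$ on $[0,T]$, put
$$|DG|_w=|\pp_0g|\sup_tw(t)+\sum_{i=1}^kw(t_i)|\nn_ig|,$$
where $\pp_0$ is the derivative in the first variable.

\begin{prp}\label{real}
Let $(\nu_s)_{s\in I}$ be a Borel family of probability measures on $M^T$. Let $v(s,t,\gamma)\ge0$ and $v^*=\sup_tv$ be Borel, with $v(s,\cdot,\gamma)$ continuous except possibly at $t=s$. Assume that $\int_I\nu_s(v^*1_{\{\bar h\le R\}})\dd s<\infty$ for all $R$, and that
\begin{equation}\label{DG}
|\nu_b(G)-\nu_a(G)|\le\int_a^b\nu_s\big(|DG|_{v(s,\cdot)}\big)\dd s,\qquad G\in\G,\ a<b.
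\end{equation}
Then $(\nu_s)$ has a realization with speed at most $v(s,t,Y^s)$.
\end{prp}

\begin{proof}
Let $\chi_n:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,n]$ and to $0$ on $[n+1,\infty)$. Use the countably many coordinates
$$E_n=\chi_n(\bar h),\qquad E_{n,j,t}=\chi_n(\bar h)f_j(\gamma_t),\qquad t\in\mathbb Q\cap(0,T].$$
For smooth cylindrical $\varphi$ we have $\varphi\circ E-\varphi(0)\in\G$. By \eqref{DG} and the chain rule, Lemma \ref{super}(i) applies, with the integrable weight $|DE_\iota|_{v(s,\cdot)}$ for each coordinate $E_\iota$. Let $\omega$ be the resulting process.

By Fubini's theorem, almost surely $Y^s=E^{-1}\omega(s)$ is defined on a set $I_0\subset I$ of full measure, and $v^*(s,Y^s)1_{\{\bar h(Y^s)\le R\}}$ is integrable in $s$ for all $R$. Fix such a sample, and consider the relatively open sets $O_n=\{s:\omega_n(s)>0\}$.

For $s\in O_n\cap I_0$ we have $\bar h(Y^s)<n+1$. Therefore $\omega_{n+1,j,t}(s)=f_j(Y^s_t)$, and $|\dot\omega_{n+1,j,t}(s)|\le v(s,t,Y^s)$ a.e.\ on $O_n$. Taking the supremum over $j$ gives \eqref{speed} for rational $t>0$ and for $a,b\in I_0$ in the same component of $O_n$. Dominated convergence extends it to all $t$. Since $M^T$ is complete, $Y$ extends continuously to $O_n$. The extension satisfies \eqref{speed} on each component, and $E(Y^s)=\omega(s)$. As $E$ is injective, the extensions for different $n$ agree.

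Put $Y^s=\infty$ for $s\notin\bigcup_nO_n$. Near such a point $\omega_n<1$, so there either $Y=\infty$ or $\bar h(Y)>n$. Thus $Y$ is continuous. If $Y$ avoids $\infty$ on $[a,b]$, then $\bar h(Y)$ is bounded on $[a,b]$, so this interval lies in some $O_n$ and \eqref{speed} holds. Finally, for each fixed $s$ we have $\omega(s)\in E(M^T)$ a.s. Hence $Y^s=E^{-1}\omega(s)$ a.s., and its law is $\nu_s$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

The geometric input is the following estimate of Hsu \cite{Hsu} and Wang \cite[Theorems 3.2.1 and 3.3.1]{Wb}; see also \cite[Theorems 2.1 and 2.2]{CTT}. If $M$ is compact and Theorem \ref{T1}(1) holds, then
\begin{equation}\label{hsu}
|\nn P_tf|(x)\le\E_x\big[\e^{A_t}|\nn f|(X_t)\big],\qquad f\in C^1(M).
\end{equation}

\begin{lem}\label{grad}
Assume Theorem {\rm\ref{T1}(1)}, with $M$ not necessarily compact. For $G\in\G$, a Lipschitz curve $c$ and any $\mu$,
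\begin{align}
|\Pi_{c(b)}(G)-\Pi_{c(a)}(G)|&\le\int_a^b|\dot c(s)|\,\Pi_{c(s)}(|DG|_{w_0})\dd s,\label{g1}\\
\eta_s^G&\le\Pi_\mu\big(|DG|_{w_s}\,\big|\,\F_s\big),\qquad\dd s\otimes\Pi_\mu\text{-a.e.}\label{g2}
\end{align}
\end{lem}

\begin{proof}
Let $g$ vanish when its first variable exceeds $R$. Then $G$ and $|DG|_w$ vanish on paths that visit $\{h>R\}$, and $G_s=0$ after such a visit. We may therefore work on the compact model $M'$. For \eqref{g1}, first split $c$ into arcs lying either in $U$ or in $\{h>R\}$.

Suppose first that $g$ does not depend on $\bar h$. Then $\Pi_x(G)=P_{t_1}f(x)$, where
$$f(y)=\E_y\,g(y,X_{t_2-t_1},\dots,X_{t_k-t_1}).$$
This function is $C^1$, because $P_t$ maps $C(M')$ boundedly into $C^1(M')$ for $t>0$. By \eqref{hsu}, the Markov property and induction on $k$,
$$|\nn_x\Pi_x(G)|\le\E_x\sum_i\e^{A_{t_i}}|\nn_ig|.$$
Integrating along $c$ gives \eqref{g1}. The same bound for $u_s$ in \eqref{eta} gives \eqref{g2}.

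In general, let $G^n$ be obtained from $G$ by replacing $\bar h$ with
$$\bar h_n(\gamma)=\frac1n\log\sum_{i=1}^n\exp\big[nh(\gamma_{iT/n})\big].$$
Then $\bar h_n\to\bar h$ pointwise. The norms of the partial gradients of $\bar h_n$ sum to at most $\max_t|\nn h|(\gamma_t)$, which is bounded on $M'$ and is at most $1$ for paths in $U$. Hence $G^n\to G$ boundedly, and
$$\limsup_n|DG^n|_{w_s}\le|DG|_{w_s},\qquad|DG^n|_{w_s}\le\text{const}\cdot\sup_tw_s(t).$$
The last quantity is integrable by \eqref{exp}. Moreover $\eta^{G^n}\to\eta^G$ in $L^2(\dd s\otimes\Pi_\mu)$ by the martingale isometry. Both inequalities now pass to the limit.
\end{proof}

\noindent(a) $(1)\Rightarrow(3)$. Apply Proposition \ref{real} with $\nu_s=\Pi_{c(s)}$ and $v=|\dot c(s)|w_0(t)$. Its hypotheses follow from \eqref{locint} and \eqref{g1}.

\medskip\noindent(b) $(1)\Rightarrow(2)$. We may assume that $F$ has finite entropy. Let $\nu_s=F_s\Pi_\mu$, and let $\xi$ be a Borel version of the process in \eqref{xi}. Since $F_s\xi_s$ is $\F_s$-measurable, Lemma \ref{mart} and \eqref{g2} give \eqref{DG} with $v=\xi_sw_s(t)$. The Markov property and \eqref{locint} give $\nu_s(v^*1_{\{\bar h\le R\}})\le c_R\,\nu_s(\xi_s)$, which is integrable in $s$. Proposition \ref{real} provides a realization with speed at most $\xi_s(Y^s)w_s(t)(Y^s)$, and
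$$\E\int_0^T\xi_s(Y^s)^2\dd s=\int_0^T\nu_s(\xi_s^2)\dd s\le4\,\Pi_\mu(F\log F).$$

\medskip\noindent(c) \emph{Preparation for the converses.} Suppose that a realization has speed at most $v$, and that a.s.\ $1_{\{\bar h(Y^s)\le R\}}\sup_tv(s,t)$ is integrable in $s$ for every $R$. For $G\in\G$, the function $s\mapsto G(Y^s)$ vanishes near every point where $Y^s=\infty$, and it is locally absolutely continuous elsewhere. Since $\bar h$ is $1$-Lipschitz, the chain rule gives
\begin{equation}\label{chain}
|G(Y^b)-G(Y^a)|\le\int_a^b|DG|_{v(s,\cdot)}(Y^s)\dd s.
\end{equation}
In both applications below, the required integrability follows from \eqref{locint}.

Fix $o\in M$ and a unit vector $\mathbf u\in T_oM$, tangent to $\pp M$ if $o\in\pp M$. Choose $f\in C_c^\infty(M)$, supported near $o$, with $Nf=0$ and $\nn f(o)=\mathbf u$. If $o$ is interior, require also that the Hessian of $f$ vanishes at $o$. By Bochner's formula and continuity, it suffices to prove that at $o$
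\begin{align}
\tfrac12L|\nn f|^2-\langle\nn f,\nn Lf\rangle+K|\nn f|^2&\ge0\qquad\text{if }o\notin\pp M,\label{aim1}\\
\II(\nn f,\nn f)+\sigma|\nn f|^2&\ge0\qquad\text{if }o\in\pp M.\label{aim2}
\end{align}
Take $G=\chi_n(\bar h)f(\gamma_T)$ with $n\ge h(o)+2$. Compute $P_T$, $J$ and $V$ on a compact model with $R=n+1$. For $x$ near $o$, the event $\{\bar h>n\}$ has probability $O(T^j)$ for all $j$. So, by \eqref{exp} and uniformly in such $x$ and in $s$,
\begin{equation}\label{repl}
\begin{gathered}
\Pi_x(G)=P_Tf(x)+O(T^3),\qquad\Var_{\Pi_x}(G)=V(T,x)+O(T^3),\\
\Pi_x(|DG|^2_{w_s})=J(s,T,x)+O(T^3).
\end{gathered}
\end{equation}

\medskip\noindent(d) $(2)\Rightarrow(1)$. Let $\mu=\delta_o$ and $F=1+\varepsilon(G-\Pi_o(G))$. From \eqref{chain}, the Cauchy--Schwarz inequality and $F_s\le\|F\|_\infty$,
$$\varepsilon^2\Var_{\Pi_o}(G)^2\le\mathscr T_{K,\sigma}(F)\,\|F\|_\infty\int_0^T\Pi_o(|DG|^2_{w_s})\dd s.$$
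We have $4\Pi_o(F\log F)=2\varepsilon^2\Var_{\Pi_o}(G)+o(\varepsilon^2)$. Letting $\varepsilon\to0$ and using (2) and \eqref{repl}, we obtain
$$V(T,o)\le2\int_0^TJ(s,T,o)\dd s+O(T^3).$$
If $o$ is interior, \eqref{int} shows that $2\int_0^TJ\,\dd s-V$ equals $2T^2$ times the left side of \eqref{aim1}, up to $o(T^2)$. If $o\in\pp M$, \eqref{bd} shows that it equals $\frac8{3\sqrt\pi}T^{3/2}$ times the left side of \eqref{aim2}, up to $o(T^{3/2})$. This proves (1).

\medskip\noindent(e) $(3)\Rightarrow(1)$. Let $c:[0,\delta]\to M$ be a short integral curve of $\nn f$ starting at $o$. It stays in $\pp M$ if $o\in\pp M$. By \eqref{chain} and \eqref{repl},
$$P_Tf(c(\delta))-P_Tf(o)\le\int_0^\delta|\nn f|(c(s))\,J(0,T,c(s))^{1/2}\dd s+O(T^3).$$
Here $P_Tf=f+TLf+o(T)$, and the terms of order zero cancel. Comparing the terms of order $T$ in the interior, or of order $\sqrt T$ on the boundary, shows that the left side of \eqref{aim1}, respectively \eqref{aim2}, has nonnegative integral along $c$. Divide by $\delta$ and let $\delta\to0$. \qed

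\section{Proof of Theorem \ref{T2}}

For $G\in\G_0$ the function $|\nn G|$ is Lipschitz. Integrating along almost minimizing curves gives $|G(\gamma)-G(\eta)|\le|\nn G|(\gamma)\rho_\infty(\gamma,\eta)+c_G\rho_\infty(\gamma,\eta)^2$. Hence, for probability measures $\nu,\nu'$ on $M^T$,
\begin{equation}\label{tay}
|\nu'(G)-\nu(G)|\le\nu(|\nn G|^2)^{1/2}W_{2,\rho_\infty}(\nu,\nu')+c_GW_{2,\rho_\infty}(\nu,\nu')^2.
\end{equation}
This yields the standard linearization of Talagrand's inequality. Let $\Phi$ be bounded with $\nu(\Phi)=0$, and suppose that the inequality $T_2(C)$ holds for the densities $1+\varepsilon\Phi$. Letting $\varepsilon\to0$ in \eqref{tay} gives
\begin{equation}\label{lin}
\nu(\Phi G)^2\le\frac C2\,\nu(\Phi^2)\,\nu(|\nn G|^2).
\end{equation}

\medskip\noindent(a) \emph{The upper bound.} Apply \eqref{tay} on $M^t$ to $\Pi^t_x$ and $\Pi^t_y$, and let $y\to x$. This gives $|\nn_x\Pi^t_x(G)|\le\lambda(t)\Pi^t_x(|\nn G|^2)^{1/2}$ at interior points. By \eqref{eta}, for $G\in\G_0$ on $M^T$,
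$$\eta_s^G\le\lambda(T-s)\,\Pi_\mu\big(|\nn G|^2\,\big|\,\F_s\big)^{1/2}.$$
Let $F$ be an $\F_S$-measurable density of finite entropy, so that $\xi_s=0$ for $s>S$. By Lemma \ref{mart} and the Cauchy--Schwarz inequality, Corollary \ref{L2} applies to $\nu_s=F_s\Pi_\mu$, $s\in[0,S]$, with $\alpha(s)=\lambda(T-s)\nu_s(\xi_s^2)^{1/2}$. Therefore
$$W_{2,\rho_\infty}(F\Pi_\mu,\Pi_{\mu_F})^2\le\Big(\int_0^S\alpha(s)\dd s\Big)^2\le4\,\Pi_\mu(F\log F)\int_0^S\lambda(T-s)^2\dd s.$$
As $\lambda$ is non-decreasing, it also follows that $C(S,T)\le4S\lambda(T)^2$.

\medskip\noindent(b) \emph{The limit.} Let $\ell^2=\liminf_{S\to0}C(S,T)/(4S)$. It remains to show that $\lambda(T)\le\ell$ when $\ell<\infty$. Take $G\in\G_0$, an interior point $x$ and $S<t_1$. By \eqref{lin} with $\nu=\Pi_x$ and $\Phi=G_S-G_0$,
$$2\int_0^S\Pi_x\big((\eta_s^G)^2\big)\dd s=\Var_{\Pi_x}(G_S)\le\frac{C(S,T)}2\,\Pi_x(|\nn G|^2).$$
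In \eqref{eta}, $\nn u_s(y)$ is continuous at $(s,y)=(0,x)$. Dividing by $2S$ and using Fatou's lemma gives
$$|\nn_x\Pi_x(G)|\le\ell\,\Pi_x(|\nn G|^2)^{1/2}.$$
For a smooth curve $c$ in the interior, Corollary \ref{L2} now applies to $\nu_s=\Pi_{c(s)}$ with $\alpha=\ell|\dot c|$. Taking the infimum over such curves, we get $W_{2,\rho_\infty}(\Pi_x,\Pi_y)\le\ell\rho(x,y)$ for interior $x,y$. This extends to all $x,y$, because $x\mapsto\Pi_x$ is weakly continuous and $W_{2,\rho_\infty}$ is weakly lower semicontinuous.

\medskip\noindent(c) \emph{Random initial point.} Optimal couplings can be chosen measurably in a parameter \cite[Corollary 5.22]{V}, so inequalities for fixed starting points can be integrated. Let $H=\Pi_\mu(F\log F)<\infty$, and let $H_0\le H$ be the entropy of $\mu_F$ relative to $\mu$. Integrating the inequality for the densities $F/\Pi_x(F)$ against $\mu_F$ gives
$$W_{2,\rho_\infty}(F\Pi_\mu,\Pi_{\mu_F})^2\le C(T,T)(H-H_0).$$
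In the same way,
$$W_{2,\rho_\infty}(\Pi_{\mu_F},\Pi_\mu)^2\le\lambda(T)^2W_{2,\rho}(\mu_F,\mu)^2\le C\lambda(T)^2H_0 .$$
The triangle and Cauchy--Schwarz inequalities now give the last assertion. \qed

\section{Explicit inequalities on non-convex manifolds}

\begin{proof}[Proof of Theorem \ref{T3}]
Assume (1). Since $\max_{t\le T}A_t\le K^+T+\sigma l_T$, estimate \eqref{exp} gives $\E_x\max_{t\le T}\e^{pA_t}\le\Lambda_p(T)^p$. So \eqref{contr} proves (2) for Dirac measures, and the general case follows by integration as in Section 5(c). Theorem \ref{T2} gives $(2)\Rightarrow(3)$. It also shows that (3) implies $\lambda\le\Lambda_2$, and hence (4).

Assume (4), and fix $o\in\pp M$ and a unit vector $\mathbf u\in T_o\pp M$. Near $o$, take the signed distance within $\pp M$ to a hypersurface of $\pp M$ through $o$ orthogonal to $\mathbf u$. Extend it constantly along normals and cut it off. This gives $f\in C_c^\infty(M)$ with $Nf=0$, $\nn f(o)=\mathbf u$, and $|\nn f|=1$ on $\pp M$ near $o$.

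Let $c:[-\delta,\delta]\to\pp M$ be the integral curve of $\nn f$ through $o$, so that $f(c(s))=s$, and extend $c$ by constants to $\R$. Put $C=T^{1/4}$. Let $\mu$ be the image under $c$ of the centred Gaussian law with variance $C/2$. Since $c$ is $1$-Lipschitz, $\mu$ satisfies $T_2(C)$ by \cite{T}. Apply (4) and \eqref{lin} with $G=f(\gamma_T)$ and $\Phi=G-\Pi_\mu(G)$:
$$\Var_\mu(P_Tf)\le\Var_{\Pi_\mu}(G)\le\tfrac12\big(C\Lambda_2(T)^2+O(T)\big)\,\mu(P_T|\nn f|^2).$$
Since $P_Tf=f+O(T)$, the left side is $C/2+O(T)$ as $T\to0$. Divide by $C/2$, and use \eqref{bd} together with $\mu\to\delta_o$. We obtain
$$1+O(T^{3/4})\le1+4\sqrt{T/\pi}\,\big\{\sigma+\II(\mathbf u,\mathbf u)\big\}+o(\sqrt T).$$
Hence $\II(\mathbf u,\mathbf u)\ge-\sigma$.
\end{proof}

\begin{cor}\label{long}
Assume {\rm(H)}, $\Ric_Z\ge-K$ and $\II\ge-\sigma$, for constants $K\in\R$ and $\sigma\ge0$. Put $\kappa=K+\sigma m+2\sigma^2$.

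{\rm(i)} For every $\theta>\kappa$ with $\theta\ne0$, and every $T>0$,
$$C(T,T)\le\frac2\theta(\e^{2\theta T}-1)\Big(1+\frac{2\sigma^2}{\theta-\kappa}\Big).$$
In particular, $\sup_TC(T,T)<\infty$ if $\kappa<0$.

{\rm(ii)} If $-\sigma$ is the infimum of $\II$ over unit vectors, then as $T\to0$,
$$\frac{16\,\sigma}{3\sqrt\pi}-o(1)\le\frac{C(T,T)-4T}{T^{3/2}}\le\frac{32\,\sigma}{3\sqrt\pi}+o(1).$$
\end{cor}

For $\sigma=0$, letting $\theta\downarrow K$ in (i) returns \eqref{wang}. By Lemma \ref{collar}, the condition $\kappa<0$ holds, for example, on a geodesic ball of radius slightly larger than $\pi/2$ in the unit sphere of dimension $d\ge2$, with $Z=0$.

\begin{proof}
(i) Let $\Theta_s=\max_{t\in[s,T]}\e^{A_t-A_s-\theta(t-s)}$ and $\delta=\theta-K-\sigma m>2\sigma^2$. By Lemma \ref{loc},
$$\log\Theta_0\le\sup_{t\ge0}(\sqrt2\,\sigma b_t-\delta t).$$
The right side is exponentially distributed with mean $\sigma^2/\delta$. So $\E_x\Theta_0^2\le\delta/(\delta-2\sigma^2)$.

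Take the realization constructed in Section 4(b). Since $F_s\xi_s^2$ is $\F_s$-measurable, the Markov property and Lemma \ref{mart} give
$$\E\int_0^T(\xi_s\Theta_s)^2(Y^s)\dd s\le\frac{4\delta}{\delta-2\sigma^2}\,\Pi_\mu(F\log F).$$
Thus, for $F$ of finite entropy, the realization avoids $\infty$. By \eqref{speed},
$$\rho(Y^0_t,Y^T_t)^2\le\Big(\int_0^t\e^{\theta(t-s)}(\xi_s\Theta_s)(Y^s)\dd s\Big)^2\le\frac{\e^{2\theta T}-1}{2\theta}\int_0^T(\xi_s\Theta_s)^2(Y^s)\dd s.$$
Take the maximum over $t$ and then the expectation.

(ii) The upper bound follows by expanding Theorem \ref{T3}(3). For the lower bound, take $o,\mathbf u,f$ as in the preceding proof. By \eqref{lin} and \eqref{bd},
$$C(T,T)\ge\frac{2V(T,o)}{P_T|\nn f|^2(o)}=4T-\frac{16}{3\sqrt\pi}\,\II(\mathbf u,\mathbf u)\,T^{3/2}+o(T^{3/2}).$$
Now let $\II(\mathbf u,\mathbf u)$ approach $-\sigma$.
\end{proof}

Finally, we show that once $\sigma>0$, the two curvature bounds alone cannot control the constant in \eqref{wang}. This is the reason why the local time appears in Theorem \ref{T1} and condition (H) in Theorem \ref{T3}.

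\begin{prp}\label{thin}
For any $\sigma,T>0$, the constant $C(T,T)$ is unbounded on the class of compact flat surfaces with $Z=0$ and $|\II|\le\sigma$.
\end{prp}

\begin{proof}
Suppose that $C$ is a bound for this class. Let $a>0$ be a smooth function on a circle $\mathbb S$, and put
$$M_\varepsilon=\{(x,y)\in\mathbb S\times\R:\ |y|\le\varepsilon a(x)\}.$$
This surface is flat and has $|\II|\le\varepsilon\|a''\|_\infty$, so it belongs to the class for small $\varepsilon$. Let $P^\varepsilon_t$ be its Neumann semigroup. Let $Q_t$ be the semigroup on $\mathbb S$ generated by $\pp_x^2+(a'/a)\pp_x$. For $f\in C^\infty(\mathbb S)$, set
$$u(t,x,y)=Q_tf(x)+\frac{y^2a'(x)}{2a(x)}\,\pp_xQ_tf(x).$$
A direct computation gives $(\pp_t-\Delta)u=O(\varepsilon^2)$ in $M_\varepsilon$ and $Nu=O(\varepsilon^3)$ on its boundary, uniformly for $t\le T$. Since $\Delta y^2=2$ and $Ny^2\le-c\varepsilon$ for some $c>0$, It\^o's formula gives $\E_{(0,0)}l_T=O(1/\varepsilon)$. Applying it next to $u(T-t,X_t)$, we get $P_T^\varepsilon f(0,0)=Q_Tf(0)+O(\varepsilon^2)$.

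Now use \eqref{lin} on $M_\varepsilon$ and let $\varepsilon\to0$:
$$Q_Tf^2(0)-(Q_Tf(0))^2\le\frac C2\,Q_T(f'^2)(0).$$
Fix $k>0$. Take $\mathbb S=\R/2n\mathbb Z$ with $a(x)=\e^{kx^2/2}$ for $|x|\le n-1$, and let $n\to\infty$. Then $Q_T(0,\cdot)$ converges to the centred Gaussian law with variance $(\e^{2kT}-1)/k$, whose Poincar\'e constant equals its variance. Hence $C\ge2(\e^{2kT}-1)/k$ for every $k>0$, which is impossible.
\end{proof}

\end{document}
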